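# Exact congestion threshold for communication in hierarchical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical point of the Arenas–Díaz-Guilera–Guimerà model of communication on trees, so far known only from a mean field estimate and simulations. The threshold is reached when the largest eigenvalue of the matrix of link traffics equals one. It is the root of a continued fraction to which every level of the hierarchy contributes. For all trees we show that this is the exact onset of uniformly growing solutions of the large-load equations. For branching factors above a constant, and any number of levels, we prove that it is the critical point of the stochastic model itself. We also prove that the order parameter tends to $1-(p_c/p)^{4/3}$ at large branching, so the scaling law $1-p_c/p$ is not exact.

---

A basic question about any network that carries information is the load at which it jams. When nodes serve packets at a fixed rate, the answer is set by the node of largest betweenness [1]. The model of Arenas, Díaz-Guilera and Guimerà [2] is harder, because the speed of a link depends on the load at both of its ends. Those authors estimated the critical point from a balance between the two top levels of a tree, noting that this gives an upper bound, and took the order parameter from a network of two nodes. Later studies of the model retain these approximations [3,4]. Rigorous stability results exist for other queues that slow down their neighbors [5,6], but they concern packets that make one hop, or that walk at random on a regular graph.

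In this letter we solve the balance at all levels together and prove, for wide trees, that the stochastic dynamics obeys it. We use the fluid limit method of queueing theory [7–9]. Lyapunov functions built from maxima, and the repulsion of the fluid from empty queues, are used as in Ref. [6]. The difficulty here is that the dynamics is not monotone and the tree may be arbitrarily deep. Approximate Lyapunov functions therefore only confine the system to a narrow cone, and a separate argument inside the cone gives the exact threshold.

We consider the critical case of Ref. [2], without disorder. The tree has branching $z\ge2$, $m\ge2$ levels and $S=(z^m-1)/(z-1)$ nodes. In each time step every packet hops from its node $i$ to the next node $j$ of its path, independently, with probability

$$q_{ij}=1/\sqrt{n_in_j}.\tag{1}$$

Here $n_i$ is the number of packets at $i$, replaced by 1 if the node is empty. Packets disappear on arrival. Each node then creates a packet with probability $p$, addressed uniformly to one of the other nodes. We write $N=\sum_in_i$ and $u_i=\sqrt{n_i}$.

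The root has depth 0. A node $v$ at depth $l\ge1$ has a parent $\hat v$ and heads a subtree of $s_v=s_l=(z^{m-l}-1)/(z-1)$ nodes. The traffic offered to the link $v\hat v$, in each direction, is

$$\lambda_l=p\,\frac{s_l(S-s_l)}{S-1},\qquad \tfrac12\chi z^{1/2-l}\le\lambda_l\le2\chi z^{1/2-l},\tag{2}$$

where $\chi=\sqrt z\,\lambda_1=pz^{m-3/2}$. Let $\Lambda=(\lambda_{ij})$ be the symmetric matrix of these traffics. Set $\pi_{m-1}=0$ and $\pi_l=z\lambda_{l+1}^2/(1-\pi_{l+1})$, and define $p_c$ as the smallest positive root of

$$R(p)\equiv\pi_0=\cfrac{z\lambda_1^2}{1-\cfrac{z\lambda_2^2}{1-\cfrac{z\lambda_3^2}{1-\cdots}}}=1.\tag{3}$$

The vector with $\varphi_l/\varphi_{l-1}=\lambda_l/(1-\pi_l)$ satisfies $\Lambda\varphi=\varphi$ at every node except the root, where $(\Lambda\varphi)_0=R\varphi_0$. Thus $p_c$ is the point where the spectral radius $\rho(\Lambda)$ equals 1. We prove two statements.

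**(I)** *For every $z$ and $m$, the large-load equations (5) below have a positive stationary solution if and only if $p=p_c$. They have a positive solution proportional to $t$ if and only if $p>p_c$.*

**(II)** *Given $Q\ge2$ and $\varepsilon>0$, there is $z_0$ such that the stochastic model has the following properties for all $z\ge z_0$ and all $m$. If $p<p_c$, it is positive recurrent. If $p_c<p\le Qp_c$, then with probability one every limit point of the order parameter $N(t)/(pSt)$ lies within a factor $1\pm\varepsilon$ of*

$$\eta=1-(p_c/p)^{4/3}.\tag{4}$$

Equation (3) gives $p_c\le z^{3/2-m}$, which is strictly below the mean field value $\sqrt z\,[z(z^{m-1}-1)^2/(z^m-1)+1]^{-1}$ of Ref. [2]. For deep trees, $z\lambda_l^2\to(pS)^2z^{1-2l}(1-z^{-l})^2$, and the capacity $p_cS$ tends to

$$\frac{z^{3/2}}{z-1}\left[1-\frac1{2z^2}-\frac1{z^3}+O(z^{-4})\right].$$

The mean field capacity is the prefactor alone. Evaluating the full continued fraction gives 0.781, 0.912 and 0.954 for the bracket at $z=2,3,4$.

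To derive these results, we classify packets by the directed link $e$ that they are waiting to cross. Given its history, a packet's destination is uniform among the nodes beyond that link. The class populations $\nu_e$ therefore form a Markov chain. Let $\lambda_l\alpha_v$ packets wait to go from $v$ to $\hat v$, and $\lambda_l\beta_v$ from $\hat v$ to $v$. Put

$$\tau_v=u_vu_{\hat v},\qquad a_v=\alpha_v/\tau_v,\qquad b_v=\beta_v/\tau_v .$$

Counting the destinations beyond each link, the mean increments per step are

$$\dot\alpha_v=\frac{1+\sum_ks_ka_k}{s_v}-a_v,\qquad \dot\beta_v=I_v-b_v,\qquad I_v=\frac{1+\sum_js_ja_j+(S-s_{\hat v})\,b_{\hat v}}{S-s_v}.\tag{5}$$

Here $k$ runs over the children of $v$ and $j$ over its siblings, and the term in $b_{\hat v}$ is absent at depth 1. The weights in each inflow add up to one. The load is $n_v=\lambda_l\alpha_v+G_v$, where $G_v=\lambda_{l+1}\sum_k\beta_k$ counts the packets at $v$ that are going down.

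We first treat (5) as differential equations on the positive orthant. They are invariant under a common rescaling of loads and time. Every class $e=(i\to j)$ has a creation rate $f_e>0$, and $\nu_e\le n_i$, so

$$\dot\nu_e\ge f_e-\sqrt{\nu_e/n_j}.\tag{6}$$

Statement (I) is now short. In a stationary state, (5) forces $a_v=b_v=1$, working up from the leaves and then down. Hence $n_i=\sum_j\lambda_{ij}u_iu_j$, that is,

$$\Lambda u=u .$$

By the Perron–Frobenius theorem this has a positive solution exactly when $\rho(\Lambda)=1$. In that case $\alpha_v=\beta_v=\tau_v$ is stationary.

For a solution proportional to $t$, evaluated at $t=1$, we have $\dot\alpha_v=\tau_va_v$ and $\dot\beta_v=\tau_vb_v$. Given $u$, Eq. (5) then determines the $a_v$ and $b_v$ recursively. Call them $d_{ij}(u)$. They satisfy $0<d_{ij}\le(1+u_iu_j)^{-1}$ and tend to 1 as $u\to0$. The remaining condition is

$$u_i=F_i(u)\equiv\sum_j\lambda_{ij}d_{ij}(u)u_j .\tag{7}$$

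A positive solution has all $d_{ij}<1$, so it requires $\rho(\Lambda)>1$.

Conversely, let $\rho(\Lambda)>1$ and let $\psi$ be the Perron vector. Write $u=\varrho y$ with $y\ge0$ and $\psi\cdot y=1$, and put $\kappa=\psi\cdot F(u)/\varrho$. Apply Brouwer's theorem to the map $(y,\varrho)\mapsto(F/\psi\cdot F,\ \varrho+\kappa-1)$, with the last entry clipped to an interval $[\varrho_1,\varrho_2]$. At a fixed point $F(u)=\kappa u$, so $u>0$ by connectedness. For small $\varrho$ we have $\kappa\ge\rho(\Lambda)\min d_{ij}>1$. For large $\varrho$, the bound $\kappa u_i^2\le\sum_j\lambda_{ij}$ gives $\kappa<1$. With a wide enough interval the fixed point is therefore interior, and $\kappa=1$. This proves (I). The order parameter of this solution is $\sum_iu_i^2/(pS)$.

Statement (II) requires control of all solutions. From now on $\chi\le Q$. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $Q$, and never on $z$, $m$ or the depth, unless we say otherwise. We fix a small $\delta_1>0$, then take $z$ large and put $\delta=z^{-1/3}$. Derivatives of maxima and minima are upper right derivatives.

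We begin with a rough bound on the lower levels. Define recursively $h_v=\alpha_v+\sum_k(s_k/s_v)h_k$. By (5),

$$\dot h_v=1-a_v .$$

Let $H_+$ and $H_-$ be the largest and smallest $h_v$ at depth 1. A bar denotes the average over depth 1, and $B=\bar\beta$, so the root holds $n_0=\chi\sqrt zB$ packets. Introduce the scales

$$U_0^2=Q\sqrt z,\qquad U_l=8Qz^{1/2-l}U_{l-1},\qquad T_l=U_lU_{l-1}.$$

They obey $T_1=8Q^2$, $T_{l+1}=64Q^2z^{-2l}T_l$ and $U_{l-1}U_{l+1}=U_l^2/z$. Let $L$ be the largest of the numbers $h_v/(2T_l)$ for $l\ge2$ and $zG_v/(4U_l^2)$ for $l\ge1$. Put $\Theta=\max(H_+,B,L)$. Since $\lambda_lT_l\le U_l^2/4$, every node satisfies

$$n_v\le U_l^2\,\Theta .\tag{8}$$

We claim that

$$\dot L\le-1\quad\text{whenever }L=\Theta .\tag{9}$$

Suppose first that $h_v=2T_lL$ with $l\ge2$. Then $\alpha_v\ge2(T_l-T_{l+1})L\ge\frac32T_lL$ and $\tau_v\le T_lL$, so $\dot h_v\le-\frac12$.

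Suppose instead that $G_v=4U_l^2L/z$. By (8), the outflow from $G_v$ is at least $4U_{l-1}\sqrt L/u_v$. The inflows from the parent, from the children and from creation are at most $U_{l-1}$, $zU_{l+1}$ and $\lambda_lU_l$ times $\sqrt L/u_v$, respectively. The last two coefficients add up to less than $U_{l-1}$, so $\dot G_v\le-2U_{l-1}/U_l$.

In the two cases the active term of $L$ has derivative at most $-1/(4T_l)$ and $-1/(2T_{l+1})$. This proves (9).

At depth 1, the same definitions give

$$h_v-C\Theta/z^2\le\alpha_v\le h_v,\qquad \chi^2B\alpha_v\le\tau_v^2\le B(\chi^2h_v+C\Theta/z),\tag{10}$$

$$\dot B=1-\mu+\mu\bar a-\bar b,\qquad \mu=1-z^{1-m}.\tag{11}$$

These bounds settle the range $\chi\le1-\delta_1$. Put $W=H_++B+\mu\bar h$. Then $\dot W=2-a_v-\bar b$ for some $v$ with $h_v=H_+$. If $W\ge L$, then $\Theta\le2(H_++B)$, and (10) yields

$$a_v+\bar b\ge\frac{H_++B-C\Theta/z^2}{\sqrt{\chi^2BH_++C\Theta^2/z}}\ge\frac{2(1-C/z^2)}{\sqrt{\chi^2+C/z}}\ge2+\delta_1 .$$

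Together with (9), this shows that $\max(W,L)$ decreases at rate at least $\delta_1$. Every solution drains, meaning that $N\to0$.

For $1-\delta_1\le\chi\le Q$ we show that solutions are driven into a narrow cone. Let $r=\chi^{2/3}$ and

$$J=\max\{rB-H_+,\ \ H_--rB,\ \ H_+-H_-,\ \ \delta L/(2Q)\}.$$

At depth 1 we have $|h_v-rB|\le2J$. We claim that

$$\dot J\le-c\delta\quad\text{whenever }J\ge\delta B .\tag{12}$$

If the last term of $J$ is maximal, then $L\ge2QB$ and $H_+\le rB+2J\le L$, so (9) applies.

If another term is maximal, then $\Theta\le C\max(H_+,B)/\delta$. The error terms in (10) are then $O(\delta^2)\max(H_+,B)$. Write $\theta_v=\sqrt{h_v/B}$ and $\theta_\pm=\sqrt{H_\pm/B}$. By (10), $a_v\le\theta_v/\chi$ always. If $h_v\ge c\max(H_+,B)$, then $a_v=\theta_v/\chi$ and $b_v=\beta_v/(\chi B\theta_v)$, up to factors $1+O(\delta^2)$. The function

$$\Phi(\theta)=\frac{r(\theta-1/\theta)+\theta}{\chi}-1$$

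vanishes at $\sqrt r$ and has slope at least $1/Q$. There are three cases.

(i) If $J=rB-H_+$, then $\theta_+^2\le r-\delta$. With $\theta^2=\theta_+^2+C\delta^2$ we have $a_v\le\theta/\chi$ and $\bar b\ge1/(\chi\theta)$. Hence $\dot J\le\Phi(\theta)+r/z\le-c\delta$.

(ii) If $J=H_--rB$, then $\theta_-^2\ge r+\delta$ and $H_+\le2H_-$. The two-sided estimates hold for every $v$, and $\dot J\le-\Phi(\theta_-)+C\delta^2\theta_-\le-c\delta$.

(iii) If $J=H_+-H_-$, then $2H_+\ge rB$. Also $H_+\le rB+2J\le CJ/\delta$, so $\theta_-^2\le(1-c\delta)\theta_+^2$. Hence $\dot J\le[\theta_--(1-C\delta^2)\theta_+]/\chi\le-c\delta$.

This proves (12), so every solution either drains or enters the cone $J\le\delta B$. Inside it $\Theta\le CB$, and (8), (10) and (11) give

$$\frac{h_v}B=r+O(\delta)\ \ \text{at depth 1},\qquad \dot B=\frac1r-\frac1{r^2}+O(\delta),\qquad \frac N{pS}=[1+r+O(\delta)]B .\tag{13}$$

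For the last formula we used $pS=\chi\sqrt z\,[1+O(1/z)]$ and $\sum_{l\ge2}z^lU_l^2=O(z^{-3/2})$. Since $\dot B\ge-C(\delta_1+\delta)$, Eq. (12) shows that the flow crosses the boundary of the cone strictly inward.

We trim the cone by conditions $\nu_e\ge\epsilon_eB$, with $\epsilon_e>0$ depending on $z$, $m$ and $p$. Choose the $\epsilon_e$ successively, first for the upward classes in order of increasing depth and then for the downward ones. At each stage the receiving node has load at least a constant times $B$. By (6), for small $\epsilon_e$, the quantity $\nu_e-\epsilon_eB$ grows at rate at least $f_e/2$ whenever it is not positive.

Call the resulting cone $\mathcal K$. The flow points strictly into it, and every solution either drains or enters its interior. Its section $B=1$ is a compact subset of the open orthant. The directions $\nu/B$ obey an autonomous equation in the time $\int dt/B$. Let $\Omega$ be the intersection of the forward images of the section. This set is compact and invariant, and it attracts the section uniformly. We shall use one property repeatedly: *where a smooth function of the direction attains its maximum or minimum over $\Omega$, its time derivative vanishes.*

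For $\chi\ge1+\delta_1$, Eq. (13) already gives $\dot B>0$. The exact threshold lies in the remaining window $|\chi-1|\le\delta_1$, where all levels matter. Put $\delta'=\delta_1+\delta$. We will show that

$$\dot B=\tfrac13(R-1)\,[1+O(\delta')]\quad\text{on }\Omega .\tag{14}$$

We measure the state against the vector $\varphi$ at the actual value of $p$, normalized by $\varphi_0\varphi_1=1$. Let

$$\tau_l^*=\varphi_l\varphi_{l-1},\qquad h_l^*=\tau_l^*+(1-1/s_l)h_{l+1}^*=(1+\sigma_l)\tau_l^*,$$

with $h_m^*=0$. By (2), $\pi_l$ and $\sigma_l$ are $O(z^{-2l})$ for $l\ge1$, and $\tau^*_l\le(C/z)^l$ for $l\ge2$. Put $M=n_0/\varphi_0^2=RB$ and $g=\dot M$, and define

$$x_v=\frac{h_v}{Mh_l^*},\qquad y_v=\frac{\beta_v}{M\tau_l^*},\qquad \tilde\alpha_v=\frac{\alpha_v}{M\tau_l^*},\qquad w_v=\frac{u_v}{\sqrt M\varphi_l}.$$

The root has $w=1$. With $\langle\cdot\rangle$ the average over the children of $v$,

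$$\tilde\alpha_v=x_v+\sigma_l(x_v-\langle x\rangle),\qquad w_v^2=(1-\pi_l)\tilde\alpha_v+\pi_l\langle y\rangle,\tag{15}$$

$$Mh_l^*\dot x_v=1-\frac{\tilde\alpha_v}{w_vw_{\hat v}}-gh_l^*x_v,\qquad M\tau_l^*\dot y_v=I_v-\frac{y_v}{w_vw_{\hat v}}-g\tau_l^*y_v .\tag{16}$$

Let $X_l$, $Y_l$ and $E_l$ be the maxima of $|x_v-1|$, $|y_v-1|$ and $|w_v-1|$ over $\Omega$ and over depth $l$. They are zero for $l=0$ and $l=m$. Let $\Gamma=\max_\Omega|g|$. Equations (2) and (8) give the rough bounds $x_v,w_v\le C^l$. Equations (10) and (13) give $X_1,E_1,\Gamma=O(\delta')$.

Consider first the downward packets. At an extremum of $y_v$, Eq. (16) gives

$$y_v=\frac{w_v\,(w_{\hat v}I_v)}{1+g\tau_l^*w_vw_{\hat v}} .\tag{17}$$

The denominator is at least $\frac12$, because $\tau_l^*w_vw_{\hat v}=\tau_v/M\le CT_l$. By (5), $w_{\hat v}I_v$ is a convex combination of three kinds of terms:

- the number $w_{\hat v}$;
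- the numbers $\tilde\alpha_j/w_j\le2w_j$, for the siblings $j$;
- the number $y_{\hat v}$ divided by the $w$ of the grandparent, if $l\ge2$.

In particular $Y_1=O(\delta')$.

Consider next the upward packets at depth $l\ge2$. Put

$$\kappa_l=z^{-2l}(X_l+X_{l+1}+Y_{l+1})+\tau_l^*\Gamma(1+X_l),$$

and suppose that $E_{l-1}\le\frac14$ and that $\kappa_l$ is small. By (15), both $\tilde\alpha_v$ and $w_v^2$ equal $x_v+O(\kappa_l)$. At an extremum of $x_v$, Eq. (16) gives $\tilde\alpha_v/w_v=w_{\hat v}+O(\kappa_l)$. Since $\tilde\alpha_v/w_v\le\sqrt{2\tilde\alpha_v}$, this forces $\tilde\alpha_v\ge\frac18$. Therefore $\sqrt{x_v}=w_{\hat v}+O(\kappa_l)$ at both extrema, and

$$E_l\le E_{l-1}+C\kappa_l,\qquad X_l\le3E_{l-1}+C\kappa_l .\tag{18}$$

We pass through the levels twice. The first pass shows by induction that all $E_l\le\frac14$. Suppose this holds at all depths less than $l$. At those depths (17) gives $Y_{l'}\le C(1+Y_{l'-1})$, and hence $Y_{l'}\le C^{l'}$. At depths $l$ and $l+1$, Eq. (17) needs lower bounds on $w$ only at depths less than $l$, and the rough upper bounds suffice for the rest. Thus $Y_{l+1}\le C^l$ with a larger $C$, and $\kappa_l\le(C/z)^l$. Summing (18),

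$$E_l\le E_1+C\sum_{l'\ge2}(C/z)^{l'}\le\tfrac14,$$

which closes the induction.

In the second pass all $w_v$ lie in $[\frac34,\frac54]$ and all $X_l\le1$, so (17) and (18) give linear estimates. With $Z_l=X_l+Y_l+E_l$ we have $\kappa_l\le Cz^{-4}(Z_l+Z_{l+1})+C\Gamma$. Absorbing the small multiple of $Z_l$,

$$Z_l\le C(Z_{l-1}+Z_{l-2}+\Gamma)+Cz^{-4}Z_{l+1},\qquad l\ge2 .$$

Let $Z=\max_lK^{1-l}Z_l$. If the constant $K$ is large, and then $z$ is large, this inequality gives $K^{1-l}Z_l\le Z/2+C\Gamma$ for $l\ge2$. Hence $Z\le\max(Z_1,2C\Gamma)$, and

$$Z_2\le CD,\qquad D\equiv Z_1+\Gamma=O(\delta').\tag{19}$$

Thus the error that the rest of the tree feeds back to the top is proportional to the deviation of the top itself.

We can now close the equations at depth 1. Put $\xi_v=x_v-1$ and $\mathcal E=\delta'(D+|R-1|)$, and note that $R-1=O(\delta')$. By (15) and (19),

$$a_v=1+\xi_v/2+O(\mathcal E),\qquad b_v=y_v-\xi_v/2+O(\mathcal E).$$

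Since $\bar y=1/R$ exactly, (11) and (16) become

$$g=\bar\xi+(R-1)+O(\mathcal E),\qquad Mh_1^*\dot\xi_v=-\xi_v/2-g+O(\mathcal E).$$

Average the second equation over $v$ and evaluate it at the extrema of $\bar\xi$. This gives $\bar\xi=-\frac23(R-1)+O(\mathcal E)$ throughout $\Omega$, so $g=\frac13(R-1)+O(\mathcal E)$. The extrema of each $\xi_v$, together with (15) and (17), then give $D\le C|R-1|+C\delta'D$. Hence $D\le C|R-1|$ and $\mathcal E=O(\delta'|R-1|)$, which proves (14).

The function $R$ is increasing, and $R=\chi^2[1+O(z^{-2})]$, so $p_c$ lies inside the window. It follows that for $p<p_c$ every solution drains. For $p_c<p\le Qp_c$, every solution drains or enters the interior of $\mathcal K$, and $\dot B>0$ on $\Omega$.

It remains to transfer these facts to the Markov chain. Here $z$, $m$ and $p$ are fixed and constants may depend on them. Start with $N_0$ packets, and split each increment of $\nu$ into its mean (5) and a martingale part. A packet makes at most $2m$ hops, so up to time $TN_0$ the martingale has variance $O(N_0)$. By Doob's inequality it exceeds $N_0^{3/4}$ with probability $O(N_0^{-1/2})$.

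Take sample paths with $N_0\to\infty$ and martingale parts $o(N_0)$, and divide time and loads by $N_0$. The cumulative entries and exits of each class are monotone and locally bounded. By Helly's theorem they converge pointwise along a subsequence.

If the limit has $N(0^+)>0$, some node has load bounded below on a short interval $(0,t_1)$. By monotonicity, so do the approximating paths on compact subintervals. Inequality (6) then bounds below the classes directed to that node, and hence the loads of its neighbors. Continuing across the tree, all classes are positive on $(0,t_1)$. The rates are smooth there, so the limit solves (5) and the convergence is locally uniform. Inequality (6) also keeps the solution off the boundary of the orthant unless it drains.

Let $\mathcal A$ be empty if $p<p_c$, and let $\mathcal A=\mathcal K$ if $p>p_c$. Let $t_*$ be the first time that $N\le N_0/2$ or $\nu\in\mathcal A$. There is a $T$ such that $\Pr(t_*>TN_0)\to0$ as $N_0\to\infty$, uniformly in the initial state. Otherwise, for each integer $k$ we could pick a path with $N_0\ge k$, $t_*>kN_0$ and martingale part below $N_0/k$ up to that time. Their limit would be a solution that neither drains nor enters the interior of $\mathcal A$, which we have excluded.

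Stop the chain at $\min(t_*,TN_0)$, and count its load as zero if it is in $\mathcal A$. At most $S$ packets are created per step, so the mean load at this time is at most $3N_0/4$ once $N_0$ exceeds some $N_1$. Iterating, the chain reaches $\mathcal A\cup\{N\le N_1\}$ in mean time $O(N_0)$. From any state the network empties within $2m$ steps with positive probability. For $p<p_c$ this proves positive recurrence.

For $p>p_c$, use the uniform attraction to $\Omega$. Over a fixed interval of the time $\int dt/B$, every solution from $\mathcal K$ at least triples $B$ and ends, with a fixed margin, inside $\mathcal K$. This takes real time $O(B)$. By the martingale bound and Gronwall's inequality, the chain follows such a solution to within $O(B^{3/4})$, except with probability $O(B^{-1/2})$. These probabilities are summable over successive rounds, as $B$ at least doubles in each.

From a large state in $\mathcal K$, the chain therefore completes all rounds with probability at least $\frac12$. On this event the relative errors vanish and the direction tends to $\Omega$. The limit points of $B(t)/t$ then lie between the extreme values of $\dot B$ on $\Omega$.

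Such a large state can be reached from the empty network. Two sibling leaves can send packets through their parent at the same time, after which all links of the parent have $q<1$. Its packets may then stay, and its neighbors may accumulate packets directed to it. Repeating this gives $n_i\ge2$ everywhere, and then any class can be filled by creation alone. The stated growth thus has probability bounded below from every initial state. By Lévy's zero–one law it has probability one.

The order parameter now follows from the last formula in (13). For $\chi\ge1+\delta_1$, its limit points are

$$(1+r)(r^{-1}-r^{-2})+O(\delta)=1-\chi^{-4/3}+O(\delta),$$

and $\chi=(p/p_c)[1+O(z^{-2})]$. Inside the window, (14) gives $\frac23(R-1)[1+O(\delta')]$. The recursion for $\pi_l$ shows that $d\ln R/d\ln p=2+O(z^{-2})$, so this equals $\frac43(p/p_c-1)[1+O(\delta')]$. Taking $\delta_1$ small and then $z$ large yields (4) within a factor $1\pm\varepsilon$ in both ranges. This completes the proof of (II).

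In summary, congestion in this model is set by an eigenvalue of the whole traffic matrix, and the mean field estimate is essentially the first term of the continued fraction (3). At large branching the order parameter does collapse onto one curve, whatever the number of levels. That curve leaves the threshold with slope $4/3$ in $p/p_c$, where the two-node law of Refs. [2,4] has slope 1.

The proof for the stochastic model has limits. We have not computed $z_0$, and statement (II) covers neither $p=p_c$ nor loads beyond $Qp_c$. For small $z$, the threshold (3) is established only for the stationary and uniformly growing solutions of statement (I). We expect it to be the stochastic threshold there too, but persistent oscillations of (5) remain to be excluded.

---

[1] R. Guimerà, A. Díaz-Guilera, F. Vega-Redondo, A. Cabrales, and A. Arenas, Phys. Rev. Lett. **89**, 248701 (2002).

[2] A. Arenas, A. Díaz-Guilera, and R. Guimerà, Phys. Rev. Lett. **86**, 3196 (2001).

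[3] R. Guimerà, A. Arenas, and A. Díaz-Guilera, Physica A **299**, 247 (2001).

[4] R. Guimerà, A. Arenas, A. Díaz-Guilera, and F. Giralt, Phys. Rev. E **66**, 026704 (2002).

[5] A. Sankararaman, F. Baccelli, and S. Foss, *Interference queueing networks on grids*, arXiv:1710.09797.

[6] S. Shneer and A. Stolyar, *Stability conditions for a decentralised medium access algorithm: single- and multi-hop networks*, arXiv:1810.08711.

[7] A. N. Rybko and A. L. Stolyar, Probl. Inf. Transm. **28**, 199 (1992).

[8] J. G. Dai, Ann. Appl. Probab. **5**, 49 (1995).

[9] S. P. Meyn, Ann. Appl. Probab. **5**, 946 (1995).
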